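\documentclass{amsart}

\usepackage[a4paper,hmargin=2.9cm,vmargin=3.6cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\h}{\mathcal{H}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\sla}{\mathcal{S}_\lambda}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\escpr}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of Pansu spheres]{A short proof of the stability of Pansu spheres \\ in sub-Riemannian $3$-space forms}
\author{Claude}
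\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\sla(p)$ be a Pansu sphere in a sub-Riemannian $3$-space form. Hurtado and Rosales proved that $\sla(p)$ minimizes area to second order among deformations which keep the volume fixed and may displace the poles. We give a short and self-contained proof of their theorem. First, we read the second variation from a $3\times 3$ determinant, using a calibration near the poles. Second, we reduce the positivity of the index form to Wirtinger's inequality by subtracting one explicit function. The argument applies to every $C^1$ variation which is $C^2$ away from the poles, with no admissibility condition.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The isoperimetric problem in the Heisenberg group $\mathbb{H}^1$ goes back to Pansu~\cite{pansu}, who proposed as solutions the spheres swept out by the Carnot-Carath\'eodory geodesics joining two points of a vertical line. Ritor\'e and Rosales~\cite{rr} confirmed this for regions with $C^2$ boundary. Ritor\'e~\cite{ritore} used a calibration to treat certain competitors inside a vertical cylinder, and Montefalcone~\cite{montefalcone} obtained stability under radial deformations.

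In \cite{hr}, Hurtado and Rosales constructed analogous spheres $\sla(p)$ in every complete Sasakian $3$-manifold of constant Webster scalar curvature $\kappa$. Their stability theorem \cite[Thm.~5.9]{hr} asserts that the index form of $\sla(p)$ is nonnegative on $C^1$ functions with mean zero, and that $A''(0)\geq 0$ for each admissible volume-preserving variation of class $C^3$ away from the poles. The proof has two long parts. One is a general second variation formula, computed with the Levi-Civita connection, whose divergence terms have to be followed up to the poles. The other is an analysis of the index form by double Fourier series, which ends with an inductive sum of squares identity.

Several recent preprints concern the Heisenberg groups. Chen, Kao and Lien found the Jacobi spectrum of the Pansu spheres of $\mathbb{H}^n$ for $n\geq 2$ in \cite{ckl1}, and Massenz, Monti and Pozuelo~\cite{mmp} obtained a Fuglede type inequality in $\mathbb{H}^1$. A proof of Pansu's conjecture is presented in \cite{ckl2}; it yields the stability of the spheres of $\mathbb{H}^1$, by a far longer route. As far as we know, \cite{hr} contains the only proof valid for all $\kappa$.

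Our aim is to prove the stability theorem again, replacing both parts of the original argument and using none of its lemmas. For the second variation we lift the deformation to the bundle of unit horizontal vectors. There the area is bounded below by the integral of a $2$-form, whose differential is a multiple of the volume form plus a product $\Pi$ of three $1$-forms. The lift is chosen so that $\Pi$ vanishes identically near the poles. Elsewhere, two of the factors of $\Pi$ can be taken to vanish on the sphere, and the second order term is a determinant (Theorem~\ref{th:2nd}). For the index form, we subtract from the test function an explicit function with the same values at the poles. This can only decrease the index form, and the difference satisfies Wirtinger's inequality on each meridian. The resulting Theorem~\ref{th:stability} is slightly stronger than the original one: it needs less regularity and no admissibility, and it gives an explicit lower bound.

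The index form and its expression in polar coordinates are due to \cite{hr}, as is the construction of the spheres by Jacobi fields. The description of the area by a $2$-form follows Cheng, Hwang, Malchiodi and Yang~\cite{chmy}, and $\Pi$ plays the role of a Poincar\'e--Cartan form in the sense of \cite{bgg}. Near the poles we use the calibration by vertical translates of \cite{ritore}, adapted to the $3$-sphere in \cite{hr2}. Handling a volume constraint through a solution of the inhomogeneous Jacobi equation is a classical device, see Koiso~\cite{koiso}. In $\mathbb{H}^1$ our solution is the normal speed of the dilations, which is also a test function in \cite{ckl2}. The uniqueness theorems of \cite{hr} play no role in stability and are not discussed here.

The paper has four sections and an appendix. Section~\ref{sec:prelim} fixes the notation and records the structure equations. The spheres are described in Section~\ref{sec:spheres}, and their stability is established in Section~\ref{sec:stability}. Appendix~\ref{sec:appendix} contains the proof of the second variation inequality.

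\section{Preliminaries}
\label{sec:prelim}

Here we collect the standard facts on which the proof rests.

\subsection{Sasakian space forms}
Throughout, $M$ is a \emph{$3$-dimensional space form}, that is, a complete Sasakian sub-Riemannian $3$-manifold whose Webster scalar curvature is a constant $\kappa$; see \cite{blair} for background. We write $\h$ for the horizontal distribution, $T$ for the Reeb field, and $J$ for the positive rotation of $\h$ by a right angle, with $JT=0$. The metric $\escpr{\cdot\,,\cdot}$ is extended so that $T$ is a unit normal to $\h$. Its Levi-Civita connection satisfies $\nabla_UT=JU$, and the sectional curvature of $\h$ is $4\kappa-3$. The volume form $dM$ equals $1$ on $(T,X,JX)$ for any unit $X\in\h$.

The flow of $T$ consists of isometries preserving $\h$ and $J$, called \emph{vertical translations}. Locally, the quotient by this flow is a Riemannian submersion onto a surface, which has Gauss curvature $4\kappa$ by O'Neill's formula. A \emph{CC-geodesic of curvature $\la$} is a unit speed horizontal curve with $\nabla_{\dot\ga}\dot\ga=-2\la J\dot\ga$. Equivalently, it is a horizontal lift of a curve of geodesic curvature $-2\la$ in the quotient. From now on we fix $\la\geq 0$ with $\la^2+\kappa>0$, and we put
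\[
\tau:=\sqrt{\la^2+\kappa},\qquad \mu:=\la/\tau.
\]

\subsection{Structure equations}
Let $P\to M$ be the circle bundle of unit horizontal vectors. At a point $X\in P$ consider the $1$-forms, pulled back from $M$,
\[
\alpha:=\tau\escpr{\cdot\,,X},\qquad \beta:=\tau\escpr{\cdot\,,JX},\qquad \om:=\tau^2\escpr{\cdot\,,T}.
\]
Let $\rho$ be the connection form of the local quotient, which measures the rate of rotation of $X$, and let $\psi:=\rho+2\mu\alpha$. Cartan's equations for the quotient surface and the identity $\nabla T=J$ give
\[
d\alpha=\rho\wedge\beta,\qquad d\beta=\alpha\wedge\rho,\qquad d\rho=-4\kappa\tau^{-2}\,\alpha\wedge\beta,\qquad d\om=2\,\alpha\wedge\beta.
\]
Define a vector field $G$ on $P$ by $\alpha(G)=1$ and $\om(G)=\beta(G)=\psi(G)=0$. Its integral curves are the maps $x\mapsto\dot\ga(x/\tau)$, where $\ga$ is a CC-geodesic of curvature $\la$. They are defined for all $x$ because $M$ is complete. Since $\mu^2+\kappa\tau^{-2}=1$, we get
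\begin{equation}
\label{eq:G}
\iota_G\,d\om=2\beta,\qquad \iota_G\,d\beta=\psi,\qquad \iota_G\,d\psi=-4\beta,\qquad \iota_G\,d\alpha=-2\mu\beta.
\end{equation}
Moreover $d(\om\wedge\alpha)=\om\wedge\beta\wedge\rho$ and $\om\wedge\alpha\wedge\beta=\tau^4\,dM$, so that
\begin{equation}
\label{eq:Pi}
d(\om\wedge\alpha)=2\la\tau^3\,dM+\Pi,\qquad\text{where }\ \Pi:=\om\wedge\beta\wedge\psi.
\end{equation}

\subsection{Area, volume and variations}
Let $\Sigma$ be a closed $C^1$ surface immersed in $M$, with unit normal $N$ and Riemannian area element $d\Sigma$. Its \emph{area} is $\int_\Sigma|N_h|\,d\Sigma$, where $N_h$ is the horizontal part of $N$. Suppose that a piece of $\Sigma$ with coordinates $(\theta,x)$ is lifted to $P$ by any unit horizontal field $X$. Computing the components along $JX$ and $X$ of the cross product of the coordinate vectors, we find
\begin{equation}
\label{eq:ab}
\tau^3\,|N_h|\,d\Sigma=\sqrt{a^2+b^2}\;d\theta\,dx,\qquad a:=(\om\wedge\alpha)(\ptl_\theta,\ptl_x),\quad b:=(\om\wedge\beta)(\ptl_\theta,\ptl_x).
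\end{equation}

A \emph{variation} of $\Sigma$ is a $C^1$ map $\varphi:I\times\Sigma\to M$, with $I$ an open interval around $0$, such that $\varphi_0:=\varphi(0,\cdot)$ is the given immersion. Its \emph{velocity} is $U:=\ptl_t\varphi|_{t=0}$. We let $A(t)$ be the area of $\varphi_t:=\varphi(t,\cdot)$. The signed volume is $V(t):=\int_{[0,t]\times\Sigma}\varphi^*dM$, where $\Sigma$ is oriented by $N$, so that $V'(0)=\int_\Sigma\escpr{U,N}\,d\Sigma$. The variation is \emph{volume preserving} if $V(t)=0$ for small $|t|$.

\section{The spheres $\sla(p)$}
\label{sec:spheres}

In this section we recover from \eqref{eq:G} the few properties of the spheres that we need. Take $p\in M$ and a positive orthonormal basis $\{e_1,e_2\}$ of $\h_p$. Let $\ga_\theta$ be the CC-geodesic of curvature $\la$ issuing from $p$ with velocity $e_\theta:=\cos\theta\,e_1+\sin\theta\,e_2$. On the cylinder $\R:=\mathbb{S}^1\times[0,\pi]$ we have the smooth maps
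\[
F(\theta,x):=\ga_\theta(x/\tau)\in M,\qquad Z(\theta,x):=\dot\ga_\theta(x/\tau)\in P.
\]
The \emph{Pansu sphere} $\s=\sla(p)$ is the surface parameterized by $F$. A prime will always denote $\ptl/\ptl x$ when applied to a function on $\R$, and we set $m(x):=(\tau^2\cos^2x+\sin^2x)^{1/2}$.

\begin{lemma}
\label{lem:sphere}
The following properties hold.
\begin{itemize}
\item[(i)] $\ptl_xZ=G$ and $(\om,\beta,\psi,\alpha)(\ptl_\theta Z)=(\sin^2x,\ \sin x\cos x,\ \cos 2x,\ -\mu\sin^2x)$.
\item[(ii)] $F$ sends the two boundary circles of $\R$ to points $p$ and $p_\la$, the \emph{poles}. It induces a $C^1$ immersion of a sphere, smooth away from the poles and tangent to $\h$ at them.
\item[(iii)] A unit normal $N$ to $\s$, for which $dM(N,\ptl_\theta F,\ptl_xF)<0$ away from the poles, satisfies
\[
N=\frac{\tau\cos x\;T-\sin x\;JZ}{m},\qquad |N_h|=\frac{\sin x}{m},\qquad d\s=\frac{m\sin x}{\tau^3}\,d\theta\,dx.
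\]
\end{itemize}
\end{lemma}

\begin{proof}
The equality $\ptl_xZ=G$ holds by definition. By \eqref{eq:G}, the values of the four forms on $\ptl_\theta Z$ solve the linear system $\om'=2\beta$, $\beta'=\psi$, $\psi'=-4\beta$, $\alpha'=-2\mu\beta$, with initial value $(0,0,1,0)$. This gives (i). Hence
\[
\ptl_xF=\tau^{-1}Z,\qquad \ptl_\theta F=\tau^{-2}\sin x\,\big(\sin x\;T+\tau\cos x\;JZ-\la\sin x\;Z\big),
\]
so $F$ is an immersion for $0<x<\pi$, and (iii) follows. At $x=\pi$ the values in (i) are again $(0,0,1,0)$. Thus $F(\cdot,\pi)$ is a constant $p_\la$, and $Z(\cdot,\pi)$ turns with unit speed in $\h_{p_\la}$.

In a chart centered at $p$ we can write $F=\tau^{-1}x\,e_\theta+x^2E(\theta,x)$ with $E$ smooth. As a function of $xe^{i\theta}$, the first term is linear and the second has gradient $O(x)$. So $F$ is a $C^1$ immersion at the pole, with tangent plane $\h_p$. The same reasoning applies at $p_\la$ with the coordinate $(\pi-x)e^{i\theta}$.
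\end{proof}

\section{Stability of $\sla(p)$}
\label{sec:stability}

We first state the second variation inequality, then write the index form in the coordinates $(\theta,x)$, and finally prove the stability theorem.

Let $\mathcal{C}\supset C^1(\s)$ be the space of continuous functions on $\s$ which are $C^1$ away from the poles. The \emph{index form} of \cite{hr} is
\[
\I(u,u):=\int_\s|N_h|^{-1}\Big\{Z(u)^2-\big(1+(\tau^2-1)\,|N_h|^2\big)^2\,u^2\Big\}\,d\s.
\]
As $|N_h|^{-1}d\s=\tau^{-3}m^2\,d\theta\,dx$, it is well defined for $u\in\mathcal{C}$, with values in $(-\infty,+\infty]$.

\begin{theorem}[Second variation inequality]
\label{th:2nd}
Let $\varphi$ be a variation of $\sla(p)$ which is $C^2$ away from the poles, and let $u:=\escpr{U,N}\in\mathcal{C}$. Then
\[
\liminf_{t\to 0}\,\frac{A(t)+2\la V(t)-A(0)}{t^2/2}\geq\I(u,u).
\]
\end{theorem}

The proof is given in Appendix~\ref{sec:appendix}. For functions on $\R$ we write
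\[
\Q(f,w):=\int_\R(f'w'-fw)\,d\theta\,dx.
\]
The next identity is that of \cite[Lem.~5.3]{hr}; we include its proof.

\begin{lemma}
\label{lem:polar}
For every $u\in\mathcal{C}$ we have $\tau\,\I(u,u)=\Q(mu,mu)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:sphere} gives $Z(u)=\tau u'$ and $1+(\tau^2-1)|N_h|^2=\tau^2/m^2$. Therefore
\[
\tau\,\I(u,u)=\int_\R\big(m^2u'^{\,2}-\tau^2m^{-2}u^2\big)\,d\theta\,dx.
\]
Since $m''+m=\tau^2m^{-3}$, the integrand equals $(mu)'^{\,2}-(mu)^2-(mm'u^2)'$. The last term contributes nothing, because $u$ is bounded and $m'(0)=m'(\pi)=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{th:stability}
Let $\sla(p)$ be a Pansu sphere in a $3$-dimensional space form $M$, where $p\in M$, $\la\geq 0$ and $\tau^2=\la^2+\kappa>0$.
\begin{itemize}
\item[(i)] If $u\in\mathcal{C}$ and $\int_\s u\,d\s=0$, then $\I(u,u)\geq 3\tau\,\big(u(p)+u(p_\la)\big)^2\geq 0$.
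\item[(ii)] If $\varphi$ is a volume-preserving variation which is $C^2$ away from the poles, then
\[
\liminf_{t\to 0}\,\frac{A(t)-A(0)}{t^2}\geq 0.
\]
In particular, $A''(0)\geq 0$ whenever this derivative exists.
\end{itemize}
\end{theorem}

\begin{remark}
The \emph{admissible} variations of \cite[Def.~5.1]{hr} are $C^1$ variations whose area density meets the hypotheses for differentiating twice under the integral sign. For them $A''(0)$ exists, so Theorem~\ref{th:stability} contains \cite[Thm.~5.9]{hr}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:stability}]
Put $f:=mu$. By Lemma~\ref{lem:sphere}~(iii), the hypothesis in (i) reads $\int_\R f\sin x\,d\theta\,dx=0$. On the boundary circles of $\R$, the function $f$ takes the constant values $f_0:=\tau u(p)$ and $f_\pi:=\tau u(p_\la)$. We may assume that $f'\in L^2(\R)$, since otherwise $\I(u,u)=+\infty$. Consider
\[
h(x):=c\,\Big(\sin x+\big(\tfrac{\pi}{2}-x\big)\cos x\Big)+\frac{f_0-f_\pi}{2}\,\cos x,\qquad c:=\frac{f_0+f_\pi}{\pi}.
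\]
This function satisfies
\[
h(0)=f_0,\qquad h(\pi)=f_\pi,\qquad h'(0)=h'(\pi)=0,\qquad h''+h=2c\sin x.
\]
Integrating by parts in $x$ we get $\Q(h,w)=-2c\int_\R w\sin x\,d\theta\,dx$, both for $w=f$ and for $w=h$. Hence $\Q(h,f)=0$. As $\int_0^\pi h\sin x\,dx=3\pi c/4$, we also have $\Q(h,h)=-3\pi^2c^2$. Consequently
\[
\Q(f,f)=\Q(f-h,f-h)+3\,(f_0+f_\pi)^2.
\]
The function $f-h$ vanishes at both ends of each meridian. So Wirtinger's inequality, $\int_0^\pi w'^{\,2}\geq\int_0^\pi w^2$ for $w\in H^1_0(0,\pi)$, shows that $\Q(f-h,f-h)\geq 0$. By Lemma~\ref{lem:polar} this proves (i).

For a volume-preserving variation, $u=\escpr{U,N}$ has integral $V'(0)=0$. Thus (ii) follows from (i) and Theorem~\ref{th:2nd}.
\end{proof}

\appendix
\section{Proof of the second variation inequality}
\label{sec:appendix}

We lift the variation to $P$, apply Stokes' theorem to \eqref{eq:Pi}, and expand the result in $t$. Fix a small $\delta>0$, and split $\s$ into the band $\R_\delta:=\{\delta\leq x\leq\pi-\delta\}$ and two polar caps. Below, $|t|$ is small depending on $\delta$.

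\begin{proof}[Proof of Theorem~\ref{th:2nd}]
\emph{Step 1: the lift.} Near each pole $\s$ is transversal to $T$. So the small vertical translates of a slightly enlarged cap foliate a tube, whose \emph{axis} is the vertical segment through the pole. Translating $Z$ we obtain a smooth unit horizontal field $X$ on the tube minus its axis. The integral curves of $X$ are CC-geodesics of curvature $\la$, which means that $dX(X)=\tau G$ when $X$ is seen as a map into $P$. Since $\iota_G\Pi=0$, the $3$-form $X^*\Pi$ annihilates $X$, and so
\begin{equation}
\label{eq:cal}
X^*\Pi=0.
\end{equation}

Around any other point of $\s$, extend $Z$ arbitrarily to a smooth local horizontal field on $M$. Compose all these fields with $\varphi$, add them using a partition of unity on $\s$ which gives weight one to $X$ on the caps, and normalize. This produces a lift $\Phi$ of $\varphi$ to $P$ such that
\[
\Phi(0,\cdot)=Z,\qquad \Phi\text{ is $C^2$ over }\R_\delta,\qquad \Phi=X\circ\varphi\text{ over the caps}.
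\]
It is defined and $C^1$ except where $\varphi_t$ sends a point of a cap to the corresponding axis. By the implicit function theorem, this exceptional set consists of two $C^1$ arcs $t\mapsto(t,q_\pm(t))$.

\smallskip
\emph{Step 2: Stokes' theorem.} We pull back all forms by $\Phi$ without changing their names, and orient $I\times\s$ by $dt\wedge d\theta\wedge dx$. Then $\int_{[0,t]\times\s}dM=-V(t)$ by Lemma~\ref{lem:sphere}~(iii). The form $\om\wedge\alpha$ is bounded, since it involves only the derivatives of $\varphi$. Remove from $[0,t]\times\s$ the tubes of radius $r$ about the two arcs, whose boundaries have area $O(r)$. Apply Stokes' theorem to \eqref{eq:Pi}, use \eqref{eq:cal}, and let $r\to 0$. With $a$ and $b$ as in \eqref{eq:ab} for the lift $\Phi(t,\cdot)$, we obtain
\[
\int_\R a\,d\theta\,dx-\tau^3A(0)=-2\la\tau^3\,V(t)+\int_{[0,t]\times\R_\delta}\Pi,
\]
because $a=\sin^2x$ and $b=0$ at $t=0$. Therefore
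\begin{equation}
\label{eq:key}
\tau^3\big(A(t)+2\la V(t)-A(0)\big)=\int_{[0,t]\times\R_\delta}\Pi+\int_\R\big(\sqrt{a^2+b^2}-a\big)\,d\theta\,dx.
\end{equation}
The last integrand is nonnegative, so we get a lower bound by integrating it only over $\R_\delta$.

\smallskip
\emph{Step 3: expansion on the band.} Over $\R_\delta$ define
\[
\xi:=\cos x\;\om-\sin x\;\beta,\qquad \zeta:=\cos x\;\beta-\sin x\;(\om+\psi),\qquad \sigma:=2\om+\psi.
\]
This change of forms has determinant $1$, so $\Pi=\xi\wedge\zeta\wedge\sigma$. At $t=0$, Lemma~\ref{lem:sphere}~(i) and \eqref{eq:G} give
\[
(\xi,\zeta,\sigma)(\ptl_\theta)=(0,0,1),\qquad (\xi,\zeta,\sigma)(\ptl_x)=(0,0,0),\qquad \iota_{\ptl_x}d\xi=\zeta,\qquad \iota_{\ptl_x}d\zeta=-\xi.
\]
Let $f:=\xi(\ptl_t)$ and $g:=\zeta(\ptl_t)$ at $t=0$. Note that $f=\tau mu$ by Lemma~\ref{lem:sphere}~(iii). Evaluating the last two identities on $\ptl_t$, we see that the $t$-derivatives of $\xi(\ptl_x)$ and $\zeta(\ptl_x)$ at $t=0$ are $f'-g$ and $g'+f$. Hence, uniformly on $\R_\delta$,
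\[
\Pi(\ptl_t,\ptl_\theta,\ptl_x)=t\,\det\begin{pmatrix} f&0&f'-g\\ g&0&g'+f\\ *&1&*\end{pmatrix}+o(t)=t\,\big(gf'-fg'-f^2-g^2\big)+o(t).
\]
Next, $\om(\ptl_x)$ and $\beta(\ptl_x)$ are $O(t)$, so that
\[
b=\sin^2x\;\beta(\ptl_x)-\sin x\cos x\;\om(\ptl_x)+o(t)=-\sin x\;\xi(\ptl_x)+o(t)=-t\sin x\,(f'-g)+o(t).
\]
As $a=\sin^2x+o(1)$, it follows that $\sqrt{a^2+b^2}-a=\frac{t^2}{2}\,(f'-g)^2+o(t^2)$ uniformly on $\R_\delta$. Adding the two contributions, the lower bound for \eqref{eq:key} becomes
\begin{equation}
\label{eq:band}
\frac{t^2}{2}\int_{\R_\delta}\big(f'^{\,2}-f^2-(fg)'\big)\,d\theta\,dx+o(t^2).
\end{equation}

\smallskip
\emph{Step 4: the boundary term.} On $\ptl\R_\delta$ we have $\ptl_t\Phi=dX(U)$ at $t=0$, and $U$ is the sum of a vector tangent to $\s$ and a multiple of $T$. The tangent part contributes nothing to $\xi$ or $\zeta$. Since $X$ is invariant under vertical translations, $\beta$ and $\psi$ vanish on $dX(T)$. Thus $(f,g)$ is proportional to $(\cos x,-\sin x)$ on $\ptl\R_\delta$, and
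\[
\Big|\int_{\R_\delta}(fg)'\,d\theta\,dx\Big|\leq 4\pi\tan\delta\,\max_\s\,(\tau mu)^2.
\]
Divide \eqref{eq:key} and \eqref{eq:band} by $t^2/2$, let $t\to 0$, and then let $\delta\to 0$. The integral in \eqref{eq:band} tends to $\tau^2\Q(mu,mu)$, which equals $\tau^3\,\I(u,u)$ by Lemma~\ref{lem:polar}. The theorem follows.
\end{proof}

\begin{remark}
Although it is not needed for stability, the exact second variation also follows. Suppose in addition that $d\varphi_t-d\varphi_0=O(t)$ uniformly in charts, as happens for $C^2$ variations. We claim that the quotient in Theorem~\ref{th:2nd} then converges to $\I(u,u)$; compare \cite[Thm.~5.2]{hr}. The only term discarded above is the integral over the caps in \eqref{eq:key}. Extend $N_h$ to the tubes by vertical translations. By Lemma~\ref{lem:sphere} the resulting field $Y=-|Y|\,JX$ is Lipschitz, and $|Y|$ is comparable to the distance to the axis. The horizontal part $Y_t$ of the unit normal of $\varphi_t$ satisfies $Y_t-Y=O(t)$. With respect to the Riemannian area element of $\varphi_t$, the discarded integrand is $\tau^3$ times
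\[
|Y_t|-\frac{\escpr{Y_t,Y}}{|Y|}\leq\frac{|Y_t-Y|^2}{2\,|Y|}.
\]
The deformed caps are graphs of bounded slope over discs of radius $O(\delta)$, so the integral of $|Y|^{-1}$ over them is $O(\delta)$. The discarded term is therefore $O(\delta t^2)$, which proves the claim.
\end{remark}

\end{document}
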